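\documentclass[10pt]{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,latexsym}
\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Rem}[Thm]{Remark}
\newenvironment{Proof}{\medskip\noindent{\bf Proof.} }{\hfill$\Box$\par\bigskip}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\mathrm e}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\Oh}{\mathcal O}

\begin{document}

\title{Sharp Convergence Rates for ADI Iteration\\ in Three and More Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract} \noindent
We consider alternating direction implicit (ADI) iteration for a sum of $d\ge3$
commuting positive definite matrices with spectra in $[a,b]$. The parameter
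problem for the Douglas iteration, which dates from 1962, is solved
asymptotically. With $\kappa=b/a$, the least number of steps that reduces the
error by a factor $\eps$ is $(1+o(1))\log\kappa\,\log(1/\eps)/\gamma_d$ as
$\kappa\to\infty$ and $\eps\to0$. The parameters and the constants are
explicit, with $\gamma_3\approx5.15$ and $\gamma_d>2.9$ for all $d$.
It is also shown that adding explicit corrections brings the constant, measured
per solve in each direction, arbitrarily close to the value $\pi^2$ known for
two dimensions. This takes a bounded number of matrix-vector products per
solve, and no method of that kind can exceed $\pi^2$.
\end{abstract}

\section{Introduction}

This paper deals with the iterative solution of linear systems
\begin{equation}
\label{eq:Sys}
A u = f \,, \qquad A = A_1 + A_2 + \cdots + A_d \,,
\end{equation}
where the $A_j$ are commuting symmetric matrices with eigenvalues in $[a,b]$,
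$0<a<b$. We put $\kappa=b/a$. This is the ADI model problem. It arises from
separable elliptic equations on a box, with $A_j$ acting in the $j$-th
coordinate direction, and from tensor Sylvester equations. Shifted systems
with one $A_j$ are much easier to solve than (\ref{eq:Sys}), and the question
is how many such solves are needed.

For $d=2$ the answer is classical. The best parameters for the
Peaceman--Rachford iteration \cite{PR55} are given by Zolotarev's rational
functions, and $N$ steps reduce the error by a factor of at most
$4\exp(-\pi^2N/\log(4\kappa))$; see \cite{BT17,Wa13}. The constant $\pi^2$ is
sharp. This theory relies on the error factor being a product of two functions
of one variable, a property that is lost in higher dimensions. From now on we
assume $d\ge3$.

\subsection{The Douglas iteration}

The standard extension of the Peaceman--Rachford method is due to Douglas
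\cite{Do62}; see also \cite{DG64}. With parameters $\tau_n>0$ it reads
\begin{equation}
\label{eq:Doug}
\left\{
\begin{aligned}
v_0 &= u_{n-1} + 2\tau_n\,(f - A u_{n-1}) \,,\\
v_j &= v_{j-1} - \tau_n A_j (v_j - u_{n-1}) \qquad (j=1,2,\ldots,d)\,,\\
u_n &= v_d \,.
\end{aligned}
\right.
\end{equation}
In step $n$ the error is multiplied by $r(\tau_nA_1,\ldots,\tau_nA_d)$, where
\begin{equation}
\label{eq:r}
r(x) = 1 - \frac{2\,\sigma(x)}{P(x)} \,, \qquad
\sigma(x) = \sum_{j=1}^d x_j \,, \qquad P(x) = \prod_{j=1}^d (1+x_j) \,.
\end{equation}
We have $|r|<1$ on $(0,\infty)^d$. Since the $A_j$ have a common orthonormal
basis of eigenvectors, the best reduction of the Euclidean norm of the error
that can be guaranteed after $N$ steps is
\begin{equation}
\label{eq:Minimax}
E_N \,=\, \inf_{\tau_1,\ldots,\tau_N>0}\;\max_{x\in[a,b]^d}\;
\prod_{n=1}^N |r(\tau_n x)| \,.
\end{equation}

Douglas \cite{Do62} used cycles of geometrically spaced parameters, chosen so
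that every $x$ is damped by a fixed factor in at least one step of the cycle.
This shows that $\Oh(\log\kappa\,\log(1/\eps))$ steps suffice for a reduction
by $\eps$. The other steps of the cycle are ignored in that argument, so it
does not give the true rate. Variants with relaxation were studied by Guittet
\cite{Gu67} and Hadjidimos \cite{Ha70}. The problem (\ref{eq:Minimax}) itself
has, to our knowledge, remained unsolved, also to leading order in the
exponent. Sangalli and Tani \cite{ST16}, for instance, work with Douglas'
suboptimal parameters and with a greedy numerical search. Wachspress
\cite{Wa94} and Fortunato and Townsend \cite{FT20} avoid (\ref{eq:Minimax}) by
nesting two-dimensional iterations, at the price of extra logarithmic factors.

We will prove that, for all $\kappa>1$ and $N\ge5$,
\begin{equation}
\label{eq:Main}
\exp\Big(-\frac{\gamma_d\,N}{\log\kappa}\Big) \,\le\, E_N \,\le\,
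81\,\exp\Big(-\frac{\gamma_d\,(N-4)}{\log(2d\kappa)+4}\Big) \,,
\end{equation}
with the same constant on both sides,
\begin{equation}
\label{eq:gamma}
\gamma_d \,=\, -\int_0^\infty \log\Big(1-\frac{2d\,y}{(1+y)^d}\Big)\,
\frac{{\rm d}y}{y} \,.
\end{equation}
Hence the least $N$ with $E_N\le\eps$ is
$(1+o(1))\log\kappa\,\log(1/\eps)/\gamma_d$ as $\kappa\to\infty$ and
$\eps\to0$. The parameters that give the upper bound are elementary.

\subsection{Iterations with explicit corrections}

The constant $\gamma_3\approx5.15$ is only about half of $\pi^2$, and
$\gamma_d$ decreases with $d$. It is natural to ask whether this loss is
inherent in higher dimensions. To answer this we consider steps of the form
\begin{equation}
\label{eq:Corr}
\left\{
\begin{aligned}
w_0 &= \tau_n\,(f - A u_{n-1}) \,,\\
w_j &= \prod_{k=1}^{m_j} (I + c_{jk}\tau_n A_j)^{-1}\, w_{j-1}
\qquad (j=1,2,\ldots,d)\,,\\
u_n &= u_{n-1} + g(\tau_nA_1,\ldots,\tau_nA_d)\,w_d \,,
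\end{aligned}
\right.
\end{equation}
with fixed numbers $c_{jk}>0$ and a fixed polynomial $g$. The last stage is
explicit. For $m_j=1$, $c_{j1}=1$ and $g=2$ we recover (\ref{eq:Doug}).
An explicit stage that multiplies the Douglas increment by a linear polynomial
has been used in time integration, to restore order two in the presence of a
non-stiff term \cite{AHHP17,Hu02}. Here $g$ will have a higher degree, and it
involves the stiff matrices $A_j$ themselves.

We will show that, in every dimension, suitable iterations (\ref{eq:Corr})
come arbitrarily close to
\begin{equation}
\label{eq:Zol}
\pi^{-2}\,\log\kappa\,\log(1/\eps)
\end{equation}
solves per direction, and that this number cannot be lowered. In this
statement solves are counted, and a bounded number of matrix-vector products
is allowed for each solve. Rates of Zolotarev type are known in higher
dimensions for tensorized rational Krylov methods \cite{BKT13} and for tensor
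ranks of the solution \cite{ShT21}. Those results concern right-hand sides of
low rank, whereas $f$ is arbitrary here.

\subsection{Outline}

The bounds (\ref{eq:Main}) are proved in Section~\ref{Sect:Doug}. The main
step is a comparison of level sets, which shows that the diagonal
$x_1=\cdots=x_d$ is the worst direction on average over $\tau$. In
Section~\ref{Sect:Corr} the iterations (\ref{eq:Corr}) are constructed by
rational interpolation. Section~\ref{Sect:Low} contains the matching lower
bound, for general methods built from shifted solves and products.

\section{Optimal parameters for the Douglas iteration}
\label{Sect:Doug}

\subsection{Damping along rays}

Let $\one=(1,\ldots,1)$. For $x\in(0,\infty)^d$ and $0<\theta<1$ we define
$$
T_\theta(x) \,=\, \{\,t\in\R : \; |r(\e^t x)|<\theta \,\} \,,
$$
and we write $|T_\theta(x)|$ for the length of this set. Multiplying $x$ by a
positive number only translates the set. On the diagonal we have, for $y>0$,
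\begin{equation}
\label{eq:Diag}
0 \,<\, 1-r(y\one) \,=\, \frac{2d\,y}{(1+y)^d} \,\le\,
2\Big(1-\frac1d\Big)^{d-1} \le\, \frac89 \,.
\end{equation}
So $T_\theta(\one)$ is empty for $\theta\le\frac19$. Since $-\log|r|$ is the
integral of ${\rm d}\theta/\theta$ over $|r|<\theta<1$, it follows that
\begin{equation}
\label{eq:Layer}
\gamma_d \,=\, \int_{1/9}^1 |T_\theta(\one)|\,\frac{{\rm d}\theta}{\theta} \,.
\end{equation}

Off the diagonal, $r$ can be close to $-1$, so a pointwise comparison of $|r|$
with its values on the diagonal fails. We compare the lengths $|T_\theta(x)|$
instead, starting with an upper bound for $x=\one$.

\begin{Lem} \label{Lem:Diag}
Let $0<\theta<1$ and $\lambda=(1+\theta)/(1-\theta)$. Then
$|T_\theta(\one)| \le \frac{2d}{d-1}\log\lambda$.
\end{Lem}

\begin{Proof}
The function $2dy/(1+y)^d$ first increases and then decreases. If
$T_\theta(\one)$ is not empty, it is therefore an interval
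$(\log y_1,\log y_2)$, where this function equals $1-\theta$ at $y_1$ and
$y_2$. Put $v=(1+y_2)/(1+y_1)>1$. Then $y_2=v^dy_1$, so that
$|T_\theta(\one)|=d\log v$. We have to show that $\lambda\ge V$, where
$V=v^{(d-1)/2}$.

Let $B=(1+v+\cdots+v^{d-1})/d$. From $1+v^dy_1=v(1+y_1)$ we get
$(1+y_1)/y_1=dB$, and hence
\begin{equation}
\label{eq:lam}
1+\lambda \,=\, \frac{2}{1-\theta} \,=\, \frac{(1+y_1)^d}{d\,y_1}
\,=\, B\Big(1-\frac{1}{dB}\Big)^{-(d-1)} .
\end{equation}

For $d=3$ we have $V=v$, and the right-hand side of (\ref{eq:lam}) equals
$(1+v+v^2)^3/(3v^2(1+v)^2)$. The claim follows from the identity
$$
(1+v+v^2)^3 - 3v^2(1+v)^3 \,=\, \big(v^3-\tfrac32v-1\big)^2+\tfrac34v^2 \,.
$$

For $d\ge4$ we put
$$
D \,=\, d\,(B-V) \,=\, \frac12\sum_{k=0}^{d-1}
\big(v^{k/2}-v^{(d-1-k)/2}\big)^2 \,\ge\, (V-1)^2 \,.
$$
Using $\sqrt D\le\frac14+D$, we find
$B\le1+\sqrt D+\frac14D\le\frac54(1+D)$. Consequently
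$(d-1)/(2B)\ge1/(1+D)\ge1-D$. The first three terms of the binomial series in
(\ref{eq:lam}) now give
$$
\lambda-V \,\ge\, B-V-\frac1d+\frac{d-1}{2dB}
\,=\, \frac1d\Big(D-1+\frac{d-1}{2B}\Big) \,\ge\, 0 \,,
$$
as required.
\end{Proof}

\begin{Lem} \label{Lem:Comp}
For all $x\in(0,\infty)^d$ and $0<\theta<1$, the set $T_\theta(x)$ is a union
of at most two open intervals, and $|T_\theta(x)|\ge|T_\theta(\one)|$.
\end{Lem}

\begin{Proof}
Put $y=\e^tx$ and $H(t)=1-r(y)\in(0,2)$. Let $s_k$ be the $k$-th elementary
symmetric function of $y$, so that $P(y)=s_0+\cdots+s_d$ and $H=2s_1/P(y)$.
Differentiation gives
\begin{equation}
\label{eq:Slope}
\frac{H'}{H} \,=\, 1-\sum_{j=1}^d\frac{y_j}{1+y_j}
\,=\, \frac{1}{P(y)}\sum_{k\ne1}(1-k)\,s_k \,.
\end{equation}
By the first expression, $\log H$ is strictly concave. Also $H(t)\to0$ for
$t\to\pm\infty$. Hence $T_\theta(x)=\{1-\theta<H<1+\theta\}$ consists of at
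most two open intervals.

Suppose first that $\max H<1+\theta$, so that $T_\theta(x)=\{H>1-\theta\}$.
Scale $x$ such that $\sigma(x)=d$. The inequality of the arithmetic and
geometric means gives $P(\e^tx)\le P(\e^t\one)$, and therefore
$T_\theta(x)\supset T_\theta(\one)$.

Suppose next that $\max H\ge1+\theta$, and consider $W=\log(H/(2-H))$. Since
$1-\frac12H=\sum_{k\ne1}s_k/P(y)$, the second expression in (\ref{eq:Slope})
shows that
$$
W' \,=\, \frac{H'}{H(1-\frac12H)} \,=\,
\frac{\sum_{k\ne1}(1-k)s_k}{\sum_{k\ne1}s_k} \;\in\; [\,1-d,\,1\,] \,.
$$
With $\lambda$ as before we have $T_\theta(x)=\{|W|<\log\lambda\}$. The
function $W$ crosses the whole interval $(-\log\lambda,\log\lambda)$ once
upwards and once downwards. Thus
$$
|T_\theta(x)| \,\ge\, 2\log\lambda+\frac{2\log\lambda}{d-1}
\,=\, \frac{2d}{d-1}\log\lambda \,,
$$
and Lemma~\ref{Lem:Diag} completes the proof.
\end{Proof}

\subsection{Choice of the parameters}

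We use a geometric sequence whose two end points are repeated. For $N\ge5$ let
\begin{equation}
\label{eq:Delta}
\Delta=\frac{\log(2d\kappa)+4}{N-4} \,, \qquad
M=\Big\lceil\frac{\log(2d\kappa)}{\Delta}\Big\rceil \,, \qquad
L=\Big\lceil\frac{2}{\Delta}\Big\rceil \,, \qquad
\rho_k=\frac{\e^{k\Delta}}{2db} \quad (k\in\Z)\,.
\end{equation}
The parameters $\tau_n$ are, in any order,
\begin{equation}
\label{eq:Par}
\rho_0,\rho_1,\ldots,\rho_M\,, \quad
\mbox{together with $L$ further copies of each of $\rho_0$ and $\rho_M$}\,.
\end{equation}
Their number is $M+1+2L<(\log(2d\kappa)+4)/\Delta+4=N$.

\begin{Thm} \label{Thm:Up}
For the parameters (\ref{eq:Par}) and all $x\in[a,b]^d$ we have
$$
\prod_n|r(\tau_nx)| \,\le\,
81\,\exp\Big(-\frac{\gamma_d\,(N-4)}{\log(2d\kappa)+4}\Big) \,.
$$
\end{Thm}

\begin{Proof}
First consider the full sequence $\rho_k$, $k\in\Z$. An open interval of length
$l$ contains at least $l/\Delta-1$ of the points $\log\rho_k$. By
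Lemma~\ref{Lem:Comp}, the set $T_\theta(x)$ contains at least
$|T_\theta(\one)|/\Delta-2$ of them. With (\ref{eq:Layer}) we obtain
\begin{equation}
\label{eq:Inf}
-\sum_{k\in\Z}\log|r(\rho_kx)| \,=\,
\int_0^1\#\{k:\,\log\rho_k\in T_\theta(x)\}\,\frac{{\rm d}\theta}{\theta}
\,\ge\, \frac{\gamma_d}{\Delta}-2\log9 \,,
\end{equation}
where the part $\theta<\frac19$ of the integral has been dropped. It remains to
show that the repeated end points damp at least as much as the two infinite
tails.

Let $H(t)=1-r(y)$ with $y=\e^tx$. For $\e^t\le\rho_0$ we have
$\sigma(y)\le\frac12$. Hence $H<1$, and $H'/H\ge\frac12$ by (\ref{eq:Slope}).
For $\e^t\ge\rho_M$ all $y_j$ are at least one, because $\rho_M\ge1/a$. Then
$s_2\ge s_1$, so again $H<1$, and now $H'/H\le1-\frac12d\le-\frac12$.
Since $1-cH\ge(1-H)^c$ for $c,H\in(0,1)$, it follows for $k\ge1$ that
$$
r(\rho_{-k}x)\ge r(\rho_0x)^{c_k} \,, \qquad
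r(\rho_{M+k}x)\ge r(\rho_Mx)^{c_k} \,, \qquad c_k=\e^{-k\Delta/2} \,.
$$
Here $\sum_{k\ge1}c_k\le2/\Delta\le L$, and so
$$
r(\rho_0x)^L\le\prod_{k<0}r(\rho_kx) \,, \qquad
r(\rho_Mx)^L\le\prod_{k>M}r(\rho_kx) \,.
$$
Together with (\ref{eq:Inf}) this gives the bound $81\,\e^{-\gamma_d/\Delta}$.
\end{Proof}

Additional steps cannot increase the error, so the upper bound in
(\ref{eq:Main}) is established.

\subsection{Sharpness}

The lower bound holds in a wider class, with a relaxation factor and a separate
parameter for each direction,
\begin{equation}
\label{eq:Gen}
u_n \,=\, u_{n-1}+\omega_n\prod_{j=1}^d(I+\tau_{nj}A_j)^{-1}(f-Au_{n-1}) \,,
\qquad \omega_n\in\R\,,\;\; \tau_{nj}>0 \,.
\end{equation}
The error factor is $r_n(x)=1-\omega_n\sigma(x)/\prod_j(1+\tau_{nj}x_j)$. We
call a step \emph{unconditionally stable} if its error factor has modulus at
most one on $(0,\infty)^d$. Examples are (\ref{eq:Doug}) and the
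Douglas--Rachford iteration \cite{DR56}.

\begin{Thm} \label{Thm:Sharp}
Any $N$ unconditionally stable steps (\ref{eq:Gen}) satisfy
$$
\max_{x\in[a,b]^d}\;\prod_{n=1}^N|r_n(x)| \,\ge\,
\exp\Big(-\frac{\gamma_d\,N}{\log\kappa}\Big) \,.
$$
\end{Thm}

\begin{Proof}
By continuity, $|r_n|\le1$ also holds on the positive coordinate axes. Letting
$x_j\to\infty$ on the $j$-th axis gives $|1-\omega_n/\tau_{nj}|\le1$. So
$0\le\omega_n\le2\tau_n$, where $\tau_n=\min_j\tau_{nj}$. In view of
(\ref{eq:Diag}), this implies $r_n(y\one)\ge r(\tau_ny\one)>0$ for $y>0$.
Therefore
$$
\int_a^b\sum_{n=1}^N\log r_n(y\one)\,\frac{{\rm d}y}{y} \,\ge\,
\sum_{n=1}^N\int_0^\infty\log r(\tau_ny\one)\,\frac{{\rm d}y}{y}
\,=\, -\gamma_dN \,.
$$
The measure ${\rm d}y/y$ has mass $\log\kappa$ on $[a,b]$, which gives the
result.
\end{Proof}

This completes the proof of (\ref{eq:Main}).

\begin{Rem} \rm
For $d=3$ we have $(1+y)^3-6y=\prod_{k=0}^2(1+\beta_ky)$ with
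$\beta_k=2^{1/3}\e^{2\pi ik/3}-1$. With principal logarithms,
$\sum_k\log\beta_k=0$. The inversion formula for the dilogarithm gives
$\int_0^Y\log(1+\beta y)\,{\rm d}y/y=\frac16\pi^2+\frac12\log^2(\beta Y)+o(1)$
as $Y\to\infty$, for $\beta\notin(-\infty,0]$. Hence
$$
\gamma_3 \,=\, -\frac12\sum_{k=0}^2\log^2\big(2^{1/3}\e^{2\pi ik/3}-1\big)
\,\approx\, 5.15 \,.
$$
For general $d$, substitute $z=d\,y$ in (\ref{eq:gamma}). Since $(1+z/d)^d$
increases to $\e^z$, the constants $\gamma_d$ decrease to
$$
\gamma_\infty \,=\, -\int_0^\infty\log(1-2z\e^{-z})\,\frac{{\rm d}z}{z}
\,=\, \sum_{k\ge1}\frac{2^k(k-1)!}{k^{k+1}} \,\approx\, 2.91 \,.
$$
So the leading term of the iteration count is bounded uniformly in the
dimension.
\hfill$\Diamond$
\end{Rem}

\section{Reaching the two-dimensional rate}
\label{Sect:Corr}

In this section the coefficients of (\ref{eq:Corr}) are constructed. They will
depend on $d$ and on a number $\nu\ge20$, but not on $\kappa$ or $\eps$.
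Roughly, one step will use $\nu^3/\pi^2$ solves per direction, and it will damp
by $\e^{-\nu}$ on a range of $\sigma(x)$ of logarithmic length $\nu^2$.
Constants in $\Oh$-terms may depend on $d$.

\subsection{Interpolation in one variable}

For $t>0$ and ${\rm Re}\,\zeta>0$ let
$G(t,\zeta)=\log|(t+\zeta)/(t-\zeta)|>0$. We will use the following inequality
of Newman \cite{Ne64}:
\begin{equation}
\label{eq:Newman}
\int_0^\infty G(t,\zeta)\,\frac{{\rm d}t}{t} \,=\,
4\sum_{k=1,3,5,\ldots}\frac{\cos(k\arg\zeta)}{k^2} \,\le\, \frac{\pi^2}{2} \,,
\end{equation}
with equality for real $\zeta$. To verify it, scale to $|\zeta|=1$, use the
symmetry $t\leftrightarrow1/t$, and expand $G$ in powers of $t$ on $(0,1)$.

As in \cite{Ne64} we take geometric nodes. Put $h=\pi^2/\nu<\frac12$. For an
interval $J=[\alpha',\beta']\subset(0,\infty)$, let $Z$ be the set of numbers
$\e^{kh}$, $k\in\Z$, that lie in $[\alpha'/\nu,\,\nu\beta']$. Define
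$$
B(y)=\prod_{z\in Z}\frac{y-z}{y+z} \,, \qquad
B_z(y)=\prod_{z'\in Z\setminus\{z\}}\frac{y-z'}{y+z'} \,, \qquad
\ell_z(y)=\frac{2z}{y+z}\,\frac{B_z(y)}{B_z(z)} \quad (z\in Z)\,.
$$
The $\ell_z$ form the Lagrange basis, for the nodes $Z$, of the space spanned by
the functions $1/(y+z)$, $z\in Z$. For $\eta>0$ we have the well-known
interpolation identity (cf.\ \cite{Os07})
\begin{equation}
\label{eq:Skel}
\frac{1}{y+\eta}-\sum_{z\in Z}\frac{\ell_z(y)}{z+\eta}
\,=\, \frac{B(y)B(\eta)}{y+\eta} \,.
\end{equation}
Indeed, for $\eta\notin Z$ we have $B(-\eta)B(\eta)=1$. So
$(1-B(y)B(\eta))/(y+\eta)$ lies in this space, and it agrees with $1/(y+\eta)$
on $Z$. The case $\eta\in Z$ follows by continuity.

\begin{Lem} \label{Lem:1D}
For all $y\in J$, $z\in Z$ and $\eta\ge0$,
\begin{equation}
\label{eq:1D}
|B(y)|\le\nu^4\e^{-\nu/2} \,, \qquad
\frac{|\ell_z(y)|}{z+\eta}\le\frac{2\nu^4}{y+\eta} \,.
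\end{equation}
\end{Lem}

\begin{Proof}
Let $\varphi(t)=G(\e^t,1)=\log(1+2/(\e^t-1))$ for $t>0$, and
$\varphi(0)=\infty$. This function is decreasing, with
$\int_0^\infty\varphi=\frac14\pi^2$ by (\ref{eq:Newman}). Further
$\varphi(t)\le\log(3/t)$ for $t\le1$ and $\varphi(t)\le4\e^{-t}$ for $t\ge1$.
We have
$$
-\log|B_z(y)| \,=\, \sum_{z'\in Z\setminus\{z\}}\varphi(|\log y-\log z'|) \,.
$$
For $y=z$ the sum is at most
$2\sum_{k\ge1}\varphi(kh)\le\pi^2/(2h)=\frac12\nu$. Thus
$|B_z(z)|\ge\e^{-\nu/2}$.

Now let $y\in J$, and extend the sum to all points $z'=\e^{kh}\ne z$. The new
points have logarithmic distance more than $\log\nu$ from $y$, so they add at
most $8\nu^{-1}/(1-\e^{-h})\le16/\pi^2<2$. On either side of $y$, the successive
logarithmic distances in the extended sum are at most $2h,3h,\ldots$. That sum
is therefore at least
$$
\frac2h\int_{2h}^\infty\varphi \;\ge\;
\frac\nu2-\frac2h\int_0^{2h}\log\frac3t\,{\rm d}t \;=\;
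\frac\nu2-4\log\frac{3\e\nu}{2\pi^2} \;\ge\; \frac\nu2-4\log\nu+2 \,.
$$
Hence $|B(y)|\le|B_z(y)|\le\nu^4\e^{-\nu/2}$ and
$|\ell_z(y)|\le2\nu^4z/(y+z)$. The second bound in (\ref{eq:1D}) follows because
$(y+\eta)/(z+\eta)\le(y+z)/z$.
\end{Proof}

\subsection{Interpolation in $d$ variables}

Next we approximate $1/\sigma(y)$ by a rational function whose denominator is a
product of factors in one variable each. It will be important that the error is
a relative one, and that no power of $\beta/\alpha$ enters the bound.

\begin{Lem} \label{Lem:dD}
Let $0<\alpha<\beta$ and
$m=1+\nu\pi^{-2}\big(\log(\beta/\alpha)+d\log(d\nu^2)\big)$. There are sets
$Z_j\subset(0,\infty)$ with $m_j\le m$ elements, and a real polynomial $p$ of
degree less than $m_j$ in $y_j$ $(j=1,\ldots,d)$, such that
$q(y)=p(y)/\prod_{j}\prod_{z\in Z_j}(y_j+z)$ satisfies
\begin{equation}
\label{eq:dD}
|1-\sigma(y)q(y)| \,\le\, d\,(2m\nu^4)^{d-1}\nu^8\e^{-\nu}
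\qquad\mbox{for all } y\in[\alpha,\beta]^d \,.
\end{equation}
\end{Lem}

\begin{Proof}
For the variable $y_j$ apply the above construction to
$J_j=[\alpha\nu^{1-j},\,d\beta(d\nu)^{j-1}]$. The resulting nodes $Z_j$ lie in
$[\alpha\nu^{-j},\,\beta(d\nu)^j]$, so there are at most $m$ of them. Let
$\Pi_j$ be the corresponding interpolation operator in $y_j$, and put
$q=\Pi_1\cdots\Pi_d(1/\sigma)$. This function has the stated form, and
$$
\frac1\sigma-q \,=\, \sum_{j=1}^d\Pi_1\cdots\Pi_{j-1}(I-\Pi_j)\frac1\sigma \,.
$$
By (\ref{eq:Skel}), with $B$ belonging to $Z_j$, the $j$-th term equals
$$
\sum_{z_1\in Z_1}\cdots\sum_{z_{j-1}\in Z_{j-1}}
\ell_{z_1}(y_1)\cdots\ell_{z_{j-1}}(y_{j-1})\,\frac{B(y_j)B(\eta)}{y_j+\eta}\,,
\qquad \eta=\sum_{i<j}z_i+\sum_{i>j}y_i \,.
$$
The $d-1$ summands of $\eta$ lie in $[\alpha\nu^{1-j},\,\beta(d\nu)^{j-1}]$.
So $\eta$ and $y_j$ both belong to $J_j$, and
$|B(y_j)B(\eta)|\le\nu^8\e^{-\nu}$. Now use the second bound in (\ref{eq:1D})
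for $i=1,\ldots,j-1$ in turn. Each time, $z_i$ is replaced by $y_i$ in the
denominator and $|\ell_{z_i}(y_i)|$ is replaced by $2\nu^4$. The $j$-th term is
thus at most $(2m\nu^4)^{j-1}\nu^8\e^{-\nu}/\sigma(y)$ in modulus.
\end{Proof}

\subsection{Construction of the iteration}

Applying Lemma~\ref{Lem:dD} directly to $[a,b]$ would give a numerator whose
degree grows with $\kappa$ and $1/\eps$. To keep the degree fixed, we use the
lemma on a fixed interval, and we map the whole half-line into that interval so
that the step becomes unconditionally stable.

Take $\alpha=\e^{-\nu^2-2\nu}$ and $\beta=2$. Then
\begin{equation}
\label{eq:m}
m=\pi^{-2}\nu^3+\Oh(\nu^2) \,,
\end{equation}
and the right-hand side of (\ref{eq:dD}) is $\eps_\nu=\e^{-\nu+\Oh(\log\nu)}$.
Define $\mu$ by $\e^{-\mu}=(d+1)\e^{-\nu}+\eps_\nu$, so that
$\mu=\nu+\Oh(\log\nu)$. We take $\nu$ so large that $\mu>0$; in particular
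$\eps_\nu<1$. For $x\in(0,\infty)^d$ put
$$
Q(x)=\frac{q(y)}{P(x)} \,, \qquad
y_j=\alpha+\frac{x_j}{1+x_j}\in[\alpha,2] \,.
$$
We have
$$
y_j+z=(\alpha+z)\,\frac{1+c\,x_j}{1+x_j} \,, \qquad c=1+\frac{1}{\alpha+z}>0 \,,
$$
and $p(y)\prod_j(1+x_j)^{m_j-1}$ is a polynomial in $x$. It follows that
$$
Q(x)=\frac{g(x)}{\prod_{j=1}^d\prod_{k=1}^{m_j}(1+c_{jk}x_j)} \,,
$$
with $c_{jk}>0$ and with $g$ of degree less than $m_j$ in $x_j$. These are the
coefficients to be used in (\ref{eq:Corr}). The error factor of step $n$ is
$R(\tau_nx)$, where
$$
R(x)=1-\sigma(x)Q(x)=1-\chi(x)\,\sigma(y)q(y) \,, \qquad
\chi(x)=\frac{\sigma(x)}{P(x)\sigma(y)} \,.
$$

Since $\sigma(y)\ge\sum_jx_j/(1+x_j)\ge\sigma(x)/P(x)$, we have $0<\chi\le1$.
By (\ref{eq:dD}), $0<\sigma(y)q(y)<2$. Therefore
\begin{equation}
\label{eq:Stab}
|R(x)|\le1 \qquad\mbox{for all } x\in(0,\infty)^d \,.
\end{equation}
On the other hand, $P(x)\le\e^{\sigma(x)}$ and $\sigma(y)\le\sigma(x)+d\alpha$
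imply $1-\chi(x)\le\sigma(x)+d\alpha/\sigma(x)$. With
$|R|\le1-\chi+\eps_\nu$ this gives
\begin{equation}
\label{eq:Window}
|R(x)|\le\e^{-\mu} \qquad\mbox{if}\quad
\e^{-\nu^2-\nu}\le\sigma(x)\le\e^{-\nu} \,.
\end{equation}

Now let $\tau_n$ run cyclically through the values
$$
\frac{\e^{k\nu^2-\nu}}{d\,b} \,, \qquad
k=0,1,\ldots,\lceil\nu^{-2}\log\kappa\rceil-1 \,.
$$
For $x\in[a,b]^d$ we have $da\le\sigma(x)\le db$, so (\ref{eq:Window}) applies to
$\tau_nx$ for at least one step of each cycle. By (\ref{eq:Stab}), every cycle
reduces the error by $\e^{-\mu}$. A reduction by $\eps$ is thus reached with at
most
$$
m\,\Big\lceil\frac{\log\kappa}{\nu^2}\Big\rceil
\Big\lceil\frac{\log(1/\eps)}{\mu}\Big\rceil
\;\le\; \frac{m}{\nu^2\mu}\,(\log\kappa+\nu^2)\,(\log(1/\eps)+\mu)
$$
solves per direction. By (\ref{eq:m}), the factor $m/(\nu^2\mu)$ tends to
$\pi^{-2}$ as $\nu\to\infty$. If $g$ is applied by Horner's rule, nested over the
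$d$ variables, then a step takes at most $m^d+d$ products with the matrices
$A_j$, and $\Oh(d)$ vectors have to be stored. Fixing a sufficiently large
$\nu$, we arrive at the following result.

\begin{Thm} \label{Thm:Corr}
For every $d\ge3$ and $\delta>0$ there are a constant $C$ and an unconditionally
stable step (\ref{eq:Corr}) with the following property. For all $0<a<b$ and
$0<\eps<1$, the iteration with cyclic geometric parameters $\tau_n$ reduces the
error for every system (\ref{eq:Sys}) by a factor $\eps$, using at most
$$
N \,=\, \frac{1+\delta}{\pi^2}\,(\log\kappa+C)\,(\log(1/\eps)+C)
$$
solves and at most $CN$ matrix-vector products in each direction.
\end{Thm}

\section{A lower bound for general directional methods}
\label{Sect:Low}

By a \emph{directional method} we mean a finite computation that starts from $f$
and forms new vectors by
\begin{itemize}
\item linear combinations of earlier vectors,
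\item products $A_jv$,
\item solves $(A_j+pI)^{-1}v$ with $p\in\C$, $-p\notin[a,b]$.
\end{itemize}
The operations and scalars are fixed in advance, and they may depend on $a$, $b$
and $d$. Storage is not restricted. The iterations (\ref{eq:Doug}),
(\ref{eq:Corr}) and (\ref{eq:Gen}) with $u_0=0$ are of this type. So are nested
ADI iterations and ADI iterations with Chebyshev acceleration.

The output is $Q(A_1,\ldots,A_d)f$ for some rational function $Q$. The largest
relative error over all systems (\ref{eq:Sys}) is
$$
E=\max_{x\in[a,b]^d}|R(x)| \,, \qquad R(x)=1-\sigma(x)Q(x) \,.
$$
Some limit on the number of products is needed for a lower bound on the solves,
since Chebyshev iteration uses no solves and $\Oh(\sqrt\kappa\log(1/\eps))$
products. The proof below is the Green's function argument familiar from
Zolotarev problems \cite{Go69}, restricted to a part of the spectrum where
products have little effect.

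\begin{Thm} \label{Thm:Low}
Suppose that a directional method uses at most $N$ solves and $K$ products in
one of the directions, and any number of operations in the others. If
$\kappa>d(K+2)^2$, then
$$
E \,\ge\, \exp\Big(-\frac{\pi^2N+4}{\log\kappa-\log(d(K+2)^2)}\Big) \,.
$$
\end{Thm}

\begin{Proof}
Let the direction be the first. We may assume that exactly $N$ solves are used,
with shifts $p_1,\ldots,p_N$. Fix $x_2=\cdots=x_d=\eta/(d-1)$ with
$(d-1)a\le\eta\le(d-1)b$, and regard $Q$ and $R$ as functions of $x_1$. By
induction over the operations, $Q\prod_k(x_1+p_k)$ is a polynomial of degree at
most $N+K$. So the finite poles of $R$ are among the points $-p_k$, counted with
multiplicity, and its pole at infinity has order at most $K+1$. Unless $\eta$ is
one of the $p_k$, we have $R=1$ at $x_1=-\eta$.

The function $\zeta=\sqrt{(a-x_1)/(b-x_1)}$ maps the complement of $[a,b]$ in the
Riemann sphere conformally onto the half-plane ${\rm Re}\,\zeta>0$. It takes
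$\infty$ to $1$, the points $-p_k$ to points $\zeta_k$ that do not depend on
$\eta$, and $-\eta$ to $t=\sqrt{(a+\eta)/(b+\eta)}$. The product
$$
R\cdot\Big(\frac{\zeta-1}{\zeta+1}\Big)^{K+1}
\prod_{k=1}^N\frac{\zeta-\zeta_k}{\zeta+\overline{\zeta_k}}
$$
is bounded and analytic in this half-plane, and its modulus is at most $E$ on the
boundary. The maximum principle at $\zeta=t$ gives
\begin{equation}
\label{eq:BW}
-\log E \,\le\, \sum_{k=1}^NG(t,\zeta_k)+(K+1)\,G(t,1) \,.
\end{equation}

For $\eta=(d-1)a$ we have $t^2\le d/\kappa$, and for $\eta=(d-1)b$ we have
$t^2\ge\frac12$. Hence (\ref{eq:BW}) holds for all but finitely many $t$ between
$t_0=\sqrt{d/\kappa}$ and $t_1=1/(K+2)$. Integrate it over $[t_0,t_1]$ against
${\rm d}t/t$. By (\ref{eq:Newman}) the sum contributes at most $\frac12\pi^2N$.
Since $G(t,1)\le2t/(1-t^2)$ for $t<1$, the last term contributes at most
$2(K+1)t_1/(1-t_1^2)\le2$. We obtain
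$$
-\log E\cdot\log(t_1/t_0) \,\le\, \tfrac12\pi^2N+2 \,,
$$
which is the stated bound.
\end{Proof}

\begin{Cor} \label{Cor:Opt}
Let $d\ge3$ be fixed, and let $\kappa\to\infty$ and $\eps\to0$ with
$\log\log(1/\eps)=o(\log\kappa)$. Directional methods with $E\le\eps$ and
$\kappa^{o(1)}$ products need at least
$(1-o(1))\,\pi^{-2}\log\kappa\,\log(1/\eps)$ solves in every direction. There are
such methods that use at most $(1+o(1))\,\pi^{-2}\log\kappa\,\log(1/\eps)$ solves
in every direction.
\end{Cor}

\begin{Proof}
The first part is Theorem~\ref{Thm:Low} with $\log(K+2)=o(\log\kappa)$. For the
second part, let $\delta\to0$ in Theorem~\ref{Thm:Corr} so slowly that
$C=o(\log\kappa)$ and $C=o(\log(1/\eps))$. Then $CN=\kappa^{o(1)}$.
\end{Proof}

\section{Concluding remarks}

The Douglas iteration has the optimal rate constant $\gamma_d$, and it is
attained with the parameters (\ref{eq:Par}). By Corollary~\ref{Cor:Opt}, this
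simple method uses asymptotically $\pi^2/\gamma_d$ times the least possible
number of solves. That factor is about $1.92$ in three dimensions and less than
$3.4$ in every dimension. The least number itself is (\ref{eq:Zol}), the same as
in two dimensions.

Only the existence of a common orthonormal basis of eigenvectors has been used.
The results therefore carry over to tensor product finite element and spline
discretizations as in \cite{ST16}, with errors measured in the norm of the mass
matrix.

The sharpness statements concern the leading term for large $\kappa$; the exact
minimizers of (\ref{eq:Minimax}) for finite $\kappa$ and $N$ have not been
determined. Theorem~\ref{Thm:Corr} is a complexity result in exact arithmetic,
and its number of products per solve grows as $\delta\to0$. If a product is
charged as much as a solve, Theorems~\ref{Thm:Up} and~\ref{Thm:Low} place the
optimal cost per direction between $1/\pi^2$ and $2/\gamma_d$ times
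$\log\kappa\,\log(1/\eps)$, in the regime of Corollary~\ref{Cor:Opt}. The exact
constant for that cost measure remains open.

\end{document}
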